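\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\fa}{\mathsf{a}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\jap}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A Short Proof of the Domain Theorem\\ for the Fr\"ohlich Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Griesemer and W\"unsch showed that the Gross transform maps the domain of the
Fr\"ohlich Hamiltonian onto the domain of the free Hamiltonian. We give a short
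proof of their theorem. A Neumann series places the domain inside an explicit
space that is invariant under the Gross transform and on which the dressed
interaction takes values in the Hilbert space. The two domains can then be
compared directly. The proof needs no small relative bound and no ultraviolet
cutoff in the transform, and it works for every value of the infrared cutoff.
\end{abstract}

\section{Introduction}

An electron coupled to the optical phonons of a polar crystal is described,
following Fr\"ohlich, Pelzer and Zienau \cite{FPZ}, by the expression
\begin{equation}\label{formal}
  H_0+\sqrt{\alpha}\int_{\R^3}\big(e^{ikx}a(k)+e^{-ikx}a^*(k)\big)\frac{dk}{|k|},
  \qquad H_0=-\Delta+N,
\end{equation}
where $N$ counts the phonons and $\alpha>0$. Since $|k|^{-1}\notin L^2(\R^3)$,
one has to read \eqref{formal} as a quadratic form. This form is closed and
semibounded \cite{LY}, and so it defines a self-adjoint operator $H$.
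Griesemer and W\"unsch \cite[Theorem~3.7]{GW} proved, for a general class of
form factors, that
\begin{equation}\label{domain}
  D(H)=U^*D(H_0),
\end{equation}
where $U$ is the dressing transform of Gross \cite{Gross,Nelson} with a
sufficiently large infrared cutoff $K$. Their theorem also identifies $UHU^*$,
provides cores of $H$, and exhibits $H$ as the norm resolvent limit of
Hamiltonians with an ultraviolet cutoff. From \eqref{domain} they deduced that
\begin{equation}\label{regular}
  D(H)\subset D(N)\cap D\big((-\Delta)^{\sigma}\big)\quad (0<\sigma<3/4),
  \qquad D(H)\cap D\big((-\Delta)^{3/4}\big)=\{0\}.
\end{equation}

The purpose of this paper is to prove their theorem, with the same hypotheses
and all its conclusions, by a simpler argument. We use the space
\[
  \XX=D\big((N+1)^{1/2}(H_0+1)^{1/2}\big),
\]
which lies between the domain and the form domain of $H_0$, and we show three
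things:
\begin{enumerate}
\item $D(H)\subset\XX$;
\item $U\XX=\XX$;
\item $UHU^*-H_0$, computed as a form, maps $\XX$ into the Hilbert space.
\end{enumerate}
By the third fact, $UHU^*\Psi$ and $H_0\Psi$ are either both square integrable or
both not, provided that $\Psi\in\XX$. By the first two, no other $\Psi$ has to be
considered. This is \eqref{domain}. The first fact is read off from the resolvent
formula by which we construct $H$, and it also gives a quick proof of
\eqref{regular}.

The proof in \cite{GW} follows Nelson's scheme \cite{Nelson}. It dresses the
cutoff Hamiltonians with cutoff transforms, makes the dressed interaction
relatively small by taking $K$ large, and applies the Kato--Rellich theorem. It
then shows that the dressed operators converge in the norm resolvent sense, and
it undoes the dressing in the limit by means of uniform form bounds and a
continuity estimate for Weyl operators. The variants in \cite[Section~6]{FSe}
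and \cite[Lemma~III.1]{LMS} follow the same lines. None of these steps occurs
below. As the size of the dressed interaction plays no role, every $K\geq0$ is
allowed. (Self-adjointness of the dressed operator for all $K>0$ is also stated
in \cite{LMS}.)

Several ingredients are taken from earlier work. Lemma~\ref{lm:bound} is the
inequality of Frank and Schlein \cite[Lemma~10]{FS}, which is central to
\cite{GW} as well. The algebra in Proposition~\ref{prop:dressed} goes back to
Gross and Nelson; for Gross transforms at the level of forms see also \cite{HM}.
Lampart and Schmidt \cite{LS} give a different description of $D(H)$, by a
boundary condition that does not involve $U$; see also \cite[Appendix~A]{LMM}.
Our proof of Lemma~\ref{lm:bound} is theirs. They also use a Neumann series in a
space weighted by $N$, for another operator, to obtain $D(H)\subset D(N)$, and the
localization in Section~\ref{sec:regularity} comes from the same circle of ideas
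\cite{LS,Schmidt}. Hasler and Herbst \cite{HH} avoid a smallness condition in the
Pauli--Fierz model by starting from the quadratic form, as we do here. Our
contribution is the comparison of the two domains inside $\XX$.

In Section~\ref{sec:construction} we construct $H$ and prove that
$D(H)\subset\XX$. The domain theorem is proved in Section~\ref{sec:gross}, and
\eqref{regular} in Section~\ref{sec:regularity}. Appendix~\ref{app:weyl} recalls
the textbook formulas for Weyl operators. No result of \cite{GW} is used.

\section{The construction of the Hamiltonian}\label{sec:construction}

Let $d\geq1$, let $\FF$ be the symmetric Fock space over $L^2(\R^d)$, and let
$\HH=L^2(\R^d,\FF)$. We write $p=-i\nabla_x$ and $H_0=p^2+N$. After a Fourier
transform in $x$, a vector $\Psi$ is a sequence of functions
$\Psi_n(p;k_1,\dots,k_n)$, symmetric in the $k_j$, and $H_0$ multiplies $\Psi_n$
by $p^2+n$. We work with the spaces
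\[
  D(H_0)\subset\XX\subset\QQ\subset\HH\subset\QQ^*,
\]
whose squared norms are $\sum_n\int w\,|\Psi_n|^2$ with the respective weights
\[
  w=(p^2+n+1)^2,\quad (n+1)(p^2+n+1),\quad p^2+n+1,\quad 1,\quad (p^2+n+1)^{-1}.
\]
Thus $\QQ$ is the form domain of $H_0$, $\QQ^*$ is its dual, and $H_0$ maps $\QQ$
to $\QQ^*$. A vector $\Psi\in\QQ$ lies in $D(H_0)$ if and only if
$H_0\Psi\in\HH$. It lies in $\XX$ if and only if $\Psi\in D(N)$ and
$p_j\Psi\in D(N^{1/2})$ for $j=1,\dots,d$.

For a measurable function $f$ on $\R^d$ and $\lambda\geq1$ we set
\begin{equation}\label{def-a}
  (a(f)\Psi)_n(p;k_1,\dots,k_n)
  =\sqrt{n+1}\int\overline{f(k)}\,\Psi_{n+1}(p-k;k,k_1,\dots,k_n)\,dk
\end{equation}
and
\[
  [f]_\lambda=\sup_{q\in\R^d}
  \Big(\int\frac{|f(k)|^2}{\lambda+(q-k)^2}\,dk\Big)^{1/2}.
\]

\begin{lemma}\label{lm:bound}
Assume $[f]_1<\infty$, and let $S=(H_0+\lambda)^{-1/2}$ with $\lambda\geq1$. Then
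\[
  \norm{Sa(f)S}\leq[f]_\lambda
  \qquad\text{and}\qquad
  \norm{a(f)\Psi}\leq[f]_1\norm{\Psi}_\XX\quad(\Psi\in\XX).
\]
\end{lemma}

\begin{proof}
Apply the Cauchy--Schwarz inequality to \eqref{def-a} with the weight
$\lambda+(p-k)^2$, and integrate over $p,k_1,\dots,k_n$. The result is
\[
  \norm{(a(f)\Psi)_n}\leq\sqrt{n+1}\;[f]_\lambda\,
  \norm{(p^2+\lambda)^{1/2}\Psi_{n+1}}.
\]
The first bound follows because $(p^2+\lambda)^{1/2}S\leq1$ and because
$S\leq(n+1)^{-1/2}$ on the $n$-th sector. For the second, take $\lambda=1$,
square, and sum over $n$.
\end{proof}

In particular, $a(f)$ is bounded from $\QQ$ to $\QQ^*$. So are its adjoint
$a^*(f)$ and $\phi(f):=a(f)+a^*(f)$. For $g\in L^2(\R^d)$, the operators $a(g)$
and $a^*(g)$ act at the point $x$ as the usual annihilation and creation operators
of
\[
  g_x(k):=e^{-ikx}g(k).
\]
They shift $N$ by one and are bounded by $\norm{g}(N+1)^{1/2}$. Hence they are
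bounded along each arrow of $D(N)\to D(N^{1/2})\to\HH\to\QQ^*$. If also
$[k_jg]_1<\infty$, then writing $p_j=(p_j-k_j)+k_j$ in \eqref{def-a} gives
\begin{equation}\label{comm}
  p_j\,a(g)=a(g)\,p_j+a(k_jg)\qquad\text{as maps }\QQ\to\QQ^*.
\end{equation}

Let $v:\R^d\to\mathbb{C}$ be the form factor. For $0\leq\Lambda\leq\infty$, let
$v_\Lambda(k)=v(k)$ if $|k|\leq\Lambda$ and $v_\Lambda(k)=0$ otherwise. Our
hypotheses are the conditions $(v1)$ and $(v3)$ of \cite{GW}:
\begin{itemize}
\item[(A1)] $v\in L^2_{\rm loc}(\R^d)$ and $v(-k)=v(k)$;
\item[(A2)] $[v-v_\Lambda]_1\to0$ as $\Lambda\to\infty$.
\end{itemize}
By H\"older's inequality they hold for constant multiples of
$|k|^{-(d-1)/2}$, $d\geq2$, and hence for \eqref{formal}. Since
$[v]_\lambda\leq\lambda^{-1/2}\norm{v_\Lambda}+[v-v_\Lambda]_1$, they imply
that $[v]_1<\infty$ and that $[v]_\lambda\to0$ as $\lambda\to\infty$.

For $\Lambda\leq\infty$, let $H_\Lambda$ be the restriction of
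$H_0+\phi(v_\Lambda):\QQ\to\QQ^*$ to
\[
  D(H_\Lambda)=\{\Psi\in\QQ:\ (H_0+\phi(v_\Lambda))\Psi\in\HH\},
\]
and let $H=H_\infty$. This is the operator associated with the quadratic form.
For $\Lambda<\infty$ we have $\phi(v_\Lambda)\QQ\subset\HH$, so that
$D(H_\Lambda)=D(H_0)$ and $H_\Lambda$ is the usual cutoff Hamiltonian.

\begin{theorem}\label{thm:H}
Assume {\rm(A1)} and {\rm(A2)}. Then:
\begin{itemize}
\item[(i)] each $H_\Lambda$, $\Lambda\leq\infty$, is self-adjoint and bounded below;
\item[(ii)] $H_\Lambda\to H$ in the norm resolvent sense as $\Lambda\to\infty$;
\item[(iii)] $D(H)\subset\XX$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $\lambda\geq1$ with $[v]_\lambda\leq1/3$, and put $S=(H_0+\lambda)^{-1/2}$,
$t_\Lambda=Sa(v_\Lambda)S$ and $T_\Lambda=t_\Lambda+t_\Lambda^*$. By
Lemma~\ref{lm:bound}, $\norm{t_\Lambda}\leq1/3$ and $t_\Lambda\to t_\infty$ in
norm. Since $S$ is an isomorphism $\QQ^*\to\HH$ and $\HH\to\QQ$, the map
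$H_0+\phi(v_\Lambda)+\lambda=S^{-1}(1+T_\Lambda)S^{-1}$ is a bijection from $\QQ$
to $\QQ^*$. Restricting its inverse to $\HH$ gives the familiar formula
(cf.\ \cite{Simon})
\begin{equation}\label{resolvent}
  (H_\Lambda+\lambda)^{-1}=S(1+T_\Lambda)^{-1}S .
\end{equation}
The right side is a bounded, positive, injective operator on $\HH$, and it
converges in norm as $\Lambda\to\infty$. This proves (i) and (ii).

For (iii), give $D(N^{1/2})$ the norm $\norm{(N+1)^{1/2}\Psi}$. The operator
$t_\infty$ lowers $N$ by one and $t_\infty^*$ raises it by one, so their norms on
this space are at most $1/3$ and $\sqrt2/3$. As $(1+\sqrt2)/3<1$, the Neumann
series for $(1+T_\infty)^{-1}$ converges there as well. Hence the three factors
in \eqref{resolvent}, for $\Lambda=\infty$, map
\[
  \HH\longrightarrow D(N^{1/2})\longrightarrow D(N^{1/2})\longrightarrow\XX .
  \qedhere
\]
\end{proof}

\section{The Gross transform and the domain theorem}\label{sec:gross}

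Fix any $K\in[0,\infty)$ and define
\[
  b(k)=-\frac{v(k)-v_K(k)}{1+k^2},\qquad (U^*\Psi)(x)=W(b_x)\Psi(x),
\]
where $W$ is the Weyl operator of Appendix~\ref{app:weyl}. The unitary operator
$U$ is the Gross transform, denoted by $U_{K,\infty}$ in \cite{GW}. From
$[v]_1<\infty$ we obtain $b,\,k_jb\in L^2$, $\,vb\in L^1$ and
$[k_j^2b]_1<\infty$. Since $v$ is even, $\sprod{k_jb}{b}=0$. We abbreviate
$A_j=\phi(k_jb)$.

\begin{lemma}\label{lm:gross}
Assume {\rm(A1)} and {\rm(A2)}. Then $U$ and $U^*$ are bounded on $\QQ$ and leave
$\XX$ invariant, and
\begin{equation}\label{pU}
  p_jU^*=U^*(p_j-A_j)\qquad\text{on }\QQ.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi=\varphi\otimes e(f)$, with a Schwartz function $\varphi$ and an
exponential vector $e(f)$. By \eqref{exp},
\[
  (U^*\Psi)(x)=\varphi(x)\,e^{-\norm{b}^2/2-\sprod{b_x}{f}}\,e(f+b_x).
\]
The map $x\mapsto b_x\in L^2$ is $C^1$, with $-i\partial_jb_x=-k_jb_x$.
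Differentiation therefore gives
\[
  p_jU^*\Psi=U^*p_j\Psi-\big(\sprod{k_jb_x}{f}+a^*(k_jb)\big)U^*\Psi .
\]
Because $\sprod{k_jb}{b}=0$, the operator $a(k_jb)$ multiplies $U^*\Psi$ by
$\sprod{k_jb_x}{f}$, and $A_j$ commutes with $U^*$; see \eqref{exp} and
\eqref{shift-phi}. This proves \eqref{pU} for such $\Psi$. These vectors span a
dense subspace of $\QQ$, and $p_j$ is closed, so \eqref{pU} holds on $\QQ$.

By Appendix~\ref{app:weyl}, $U^*$ is bounded on $D(N^{1/2})$ and on $D(N)$.
Together with \eqref{pU}, this shows that $U^*$ is bounded on $\QQ$. If
$\Psi\in\XX$, then $\Psi\in D(N)$ and $(p_j-A_j)\Psi\in D(N^{1/2})$. Hence
$U^*\Psi\in D(N)$ and $p_jU^*\Psi\in D(N^{1/2})$, that is, $U^*\Psi\in\XX$.
Replacing $b$ by $-b$ gives the claims for $U$.
\end{proof}

By duality, $U$ extends to a bijection of $\QQ^*$, which maps $\HH$ onto $\HH$.
We can therefore conjugate $H_0+\phi(v)$ directly. In the next statement each
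product is a composition $\QQ\to\HH\to\QQ^*$ of bounded maps.

\begin{prop}\label{prop:dressed}
Assume {\rm(A1)} and {\rm(A2)}. Then, as maps $\QQ\to\QQ^*$,
\begin{equation}\label{dressed}
  U\big(H_0+\phi(v)\big)U^*=H_0+\phi(v_K)+V,
\end{equation}
where
\[
  V=\sum_{j=1}^d\Big(A_j^2-2a^*(k_jb)\,p_j-2p_j\,a(k_jb)\Big)
    +\norm{b}^2+2\int\overline{v}\,b\,dk .
\]
Every term of $\phi(v_K)+V$ is bounded from $\XX$ to $\HH$.
\end{prop}

\begin{proof}
By \eqref{pU}, $Up_j^2U^*=(p_j-A_j)^2$. We expand the square and reorder with
\eqref{comm} for $g=k_jb$ and with the adjoint of that identity. This gives the
first of the equations
\begin{align*}
  Up_j^2U^*&=p_j^2+A_j^2-2a^*(k_jb)\,p_j-2p_j\,a(k_jb)+\phi(k_j^2b),\\
  UNU^*&=N+\phi(b)+\norm{b}^2,\\
  U\phi(v)U^*&=\phi(v)+2\int\overline{v}\,b\,dk .
\end{align*}
The second is \eqref{shift-N}, extended to $\QQ$ by continuity. The third holds
with $v_\Lambda$ in place of $v$ by \eqref{shift-phi}, and
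$\phi(v_\Lambda)\to\phi(v)$ by Lemma~\ref{lm:bound}. Adding the equations and
using $k^2b+b+v=v_K$, we obtain \eqref{dressed}.

On $\XX$, both $p_j$ and $A_j$ are bounded with values in $D(N^{1/2})$. So
$\phi(v_K)$, $A_j^2$, $a^*(k_jb)p_j$ and $a(k_jb)p_j$ are bounded from $\XX$ to
$\HH$. The same is true of $a(k_j^2b)$ by Lemma~\ref{lm:bound}, and hence of
$p_ja(k_jb)$ by \eqref{comm}.
\end{proof}

In particular, the products in $V$ are defined on $D(H_0)$ as ordinary products
of operators in $\HH$. The operator
\[
  H':=H_K+V,\qquad D(H')=D(H_0),
\]
is the dressed Hamiltonian $H'_{K,\infty}$ of \cite{GW}. We can now prove
\cite[Theorem~3.7]{GW}, without the restriction on $K$.

\begin{theorem}\label{thm:domain}
Assume {\rm(A1)} and {\rm(A2)}. Then $H_\Lambda$ converges in the norm resolvent
sense to the self-adjoint operator $H$, and for every $K\geq0$,
\[
  H=U^*H'U,\qquad D(H)=U^*D(H_0).
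\]
In particular, $H'$ is self-adjoint on $D(H_0)$. Moreover, $U^*$ maps each core
of $H_0$ to a core of $H$.
\end{theorem}

\begin{proof}
The convergence is part of Theorem~\ref{thm:H}. Let $\Psi\in\XX$. Then
$U^*\Psi\in\QQ$ and $(\phi(v_K)+V)\Psi\in\HH$, so \eqref{dressed} shows that
\[
  U^*\Psi\in D(H)\iff H_0\Psi\in\HH\iff\Psi\in D(H_0).
\]
Now $D(H_0)\subset\XX$, and $UD(H)\subset\XX$ by Theorem~\ref{thm:H}(iii) and
Lemma~\ref{lm:gross}. Hence $UD(H)=D(H_0)$, and \eqref{dressed} says that
$UHU^*=H'$.

Finally, $\norm{H'\Psi}\leq C\norm{(H_0+1)\Psi}$ on $D(H_0)$ by
Proposition~\ref{prop:dressed}. A core of $H_0$ is therefore a core of $H'$, and
its image under $U^*$ is a core of $H$.
\end{proof}

\begin{remark}
One may weaken (A2) to $[v]_1<\infty$. Beyond this condition, (A2) was used only
to make $\sup_\Lambda\norm{Sa(v_\Lambda)S}$ small for large $\lambda$ and to show
that $\norm{Sa(v-v_\Lambda)S}\to0$. The commutator argument of Lieb and Yamazaki
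\cite{LY} gives both. Indeed, if $[f]_1<\infty$ and $f$ vanishes near $0$, then
\eqref{comm} with $g=k_jf/k^2$, summed over $j$, yields
$\norm{Sa(f)S}\leq2\sqrt d\,\norm{f/|k|}$. Apply this to the part of $v$ or
$v_\Lambda$ outside a large ball, and use
$[f]_\lambda\leq\lambda^{-1/2}\norm{f}$ for the part inside.
\end{remark}

\section{Regularity in the electron position}\label{sec:regularity}

The inclusion $D(H)\subset\XX$ also determines the smoothness of domain vectors,
without any use of $U$. The following theorem corresponds to
\cite[Theorems~4.2 and~4.3]{GW}, which are stated for the space $U^*D(H_0)$ under
a weaker integrability condition on $v$. We treat $D(H)$, under the hypotheses of
the domain theorem.

\begin{theorem}\label{thm:regular}
Assume {\rm(A1)} and {\rm(A2)}. For $s\in[1,2]$, let
$I_s=\int|v(k)|^2(1+k^2)^{s-2}\,dk$. If $I_s<\infty$, then
$D(H)\subset D(|p|^s)$. If $I_s=\infty$, then $D(H)\cap D(|p|^s)=\{0\}$.
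\end{theorem}

For $v(k)=\sqrt\alpha\,|k|^{-(d-1)/2}$, the integral $I_s$ is finite exactly when
$s<3/2$. Together with $\XX\subset D(N)$, this gives \eqref{regular}.

\begin{proof}
Write $\jap{k}=(1+k^2)^{1/2}$ and $r=2-s\in[0,1]$. Let $\Psi\in D(H)$. Since
$\Psi\in\XX$, the vectors $N\Psi$ and $a(v)\Psi$ lie in $\HH$, and therefore
$\jap{p}^2\Psi+a^*(v)\Psi\in\HH$. It follows that $\Psi\in D(|p|^s)$ if and only
if $\Xi:=\jap{p}^{-r}a^*(v)\Psi$ lies in $\HH$. Taking the adjoint of
\eqref{def-a}, we find $\Xi_0=0$ and
\[
  \Xi_n=n^{-1/2}\sum_{j=1}^nF_{n,j},\qquad
  F_{n,j}=\jap{p}^{-r}v(k_j)\,\Psi_{n-1}(p+k_j;k_1,\dots,\widehat{k_j},\dots,k_n),
\]
where the hat marks an omitted variable. When we integrate $|F_{n,j}|^2$ and
substitute $q=p+k_j$, the integral over $k_j$ produces the weight
\[
  w(q)=\int\frac{|v(k)|^2}{\jap{q-k}^{2r}}\,dk .
\]
Peetre's inequality $\jap{k+q}^2\leq2\jap{k}^2\jap{q}^2$ shows that
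$\frac12\jap{q}^{-2}I_s\leq w(q)\leq2\jap{q}^2I_s$.

If $I_s<\infty$, then $\norm{\Xi_n}^2\leq2nI_s\norm{\jap{p}\Psi_{n-1}}^2$. This
is summable because $\Psi\in\XX$.

If $I_s=\infty$ and $\Psi\neq0$, choose $n$ and $R$ such that $\Psi_{n-1}$ does
not vanish almost everywhere on $\{|k_1|,\dots,|k_{n-1}|\leq R\}$. Consider the
region defined by these inequalities, with $p$ and $k_n$ unrestricted. On it,
$F_{n,j}$ is square integrable for $j<n$, since $v_R\in L^2$, while $F_{n,n}$ is
not, since $w\equiv\infty$. Hence $\Xi\notin\HH$.
\end{proof}

\appendix
\section{Weyl operators}\label{app:weyl}

The material in this appendix is standard; see, for example, \cite{Partha}. Let
$\fa(h)$ and $\fa^*(h)$, $h\in L^2(\R^d)$, be the annihilation and creation
operators in $\FF$, and let $W(g)=\exp(\fa^*(g)-\fa(g))$. The exponential vectors
$e(f)=\bigoplus_nf^{\otimes n}/\sqrt{n!}$ span a dense subspace of $\FF$ and
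satisfy
\begin{equation}\label{exp}
\begin{gathered}
  W(g)e(f)=e^{-\norm{g}^2/2-\sprod{g}{f}}e(f+g),\\
  \fa(h)e(f)=\sprod{h}{f}e(f),\qquad Ne(f)=\fa^*(f)e(f).
\end{gathered}
\end{equation}
The map $f\mapsto e(f)$ is entire, and its derivative in the direction $h$ is
$\fa^*(h)e(f)$.

A dense subspace of the domain of a self-adjoint operator is a core if it is
invariant under the unitary group of that operator \cite[Theorem~VIII.11]{RS}.
Hence the vectors $e(f)$ span a core of $N$. Likewise, the vectors
$\varphi\otimes e(f)$ with Schwartz functions $\varphi$ span a core of $H_0$, and
thus a dense subspace of $\QQ$.

Taking matrix elements between exponential vectors, one reads off from
\eqref{exp} that
\begin{align}
  W(g)^*\big(\fa(h)+\fa^*(h)\big)W(g)&=\fa(h)+\fa^*(h)+2\Rea\sprod{h}{g},
  \label{shift-phi}\\
  W(g)^*NW(g)&=N+\fa(g)+\fa^*(g)+\norm{g}^2\label{shift-N}
\end{align}
on their span. There, \eqref{shift-N} implies
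\[
  \norm{NW(g)\eta}\leq(1+\norm{g})^2\norm{(N+1)\eta},\qquad
  \norm{N^{1/2}W(g)\eta}\leq\norm{N^{1/2}\eta}+\norm{g}\norm{\eta}.
\]
By closure, $W(g)$ is bounded on $D(N)$ and on $D(N^{1/2})$, with bounds that
depend only on $\norm{g}$. Moreover, \eqref{shift-phi} holds on $D(N^{1/2})$ and
\eqref{shift-N} holds on $D(N)$. Since $\norm{b_x}=\norm{b}$ for all $x$, these
statements carry over to the operators $U$ and $U^*$ in $\HH$.

\end{document}
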